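\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CM}{\mathcal{CM}^{ab}}
\newcommand{\fp}[1]{\langle #1\rangle}
\newcommand{\HDR}{H^1_{DR}}
\newcommand{\Hcr}{H^1_{\mathrm{cris}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{On the error term in Colmez's product formula\\ for abelian CM-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For abelian varieties with complex multiplication by an abelian extension of $\Q$, Colmez proved a product formula for
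periods up to a rational power of $2$, and Obus showed that this power is trivial. Both arguments depend on the stable
reduction of Fermat curves. We give a short proof that the error term vanishes, which treats all primes alike and uses no
stable reduction. One binomial series shows that the variation of the error term under inertia is periodic, and the
distribution relation for the first Bernoulli polynomial then forces this variation to be zero.
\end{abstract}

\section{Introduction}\label{Sintro}

The normalized absolute values of a nonzero element of a number field multiply to $1$. Colmez \cite{Colmez} conjectured
that the periods of abelian varieties with complex multiplication obey a similar \emph{product formula}, once the divergent
product of their complex and $p$-adic absolute values is regularized by means of $L$-functions. When the field of complex
multiplication is abelian over $\Q$, he proved the logarithmic form of this formula up to a rational multiple of $\log 2$.
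His proof uses Coleman's calculation \cite{Coleman} of the Galois action on the de Rham cohomology of Fermat curves, which
rests on the stable models found by Coleman and McCallum \cite{CM}. Obus \cite{Obus} removed the multiple of $\log 2$. He
started from his determination \cite{Obus2} of the stable reduction of three-point $\Z/2^n$-covers in residue
characteristic $2$, followed the monodromy action on a residue disc, and found the valuation of every coefficient of a
$2^n$th root on that disc. The abelian case of the conjecture continues to be quoted from \cite{Colmez} and \cite{Obus}
(see, e.g., \cite{Colmez2}). In this paper we prove Obus's theorem, along with its counterpart for odd primes, without any
of these stable models.

To state the result, let $\CM$ be the space of locally constant functions $a:\Gal(\Q^{ab}/\Q)\to\Q$ for which
$g\mapsto a(g)+a(cg)$ is constant, $c$ being complex conjugation. Colmez considers two linear forms on this space. The
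first, $ht$, is built from periods (\cite[Th\'eor\`eme 0.3]{Colmez}). The second, $Z(\cdot,0)$, sends a Dirichlet character
$\chi\in\CM\otimes\mathbb C$ to $L'(\chi,0)/L(\chi,0)$. With $a^*(g)=a(g^{-1})$, the product formula in the abelian case
amounts to
\begin{equation}\label{Eproduct}
ht(a)=Z(a^*,0)\qquad(a\in\CM)
\end{equation}
(\cite[Th\'eor\`eme II.2.12(iii)]{Colmez}). By \cite[Proposition III.1.2 and Remarque, p.~676]{Colmez},
\begin{equation}\label{Eerror}
Z(a^*,0)-ht(a)=\sum_p w_p(a)\log p
\end{equation}
for certain linear forms $w_p:\CM\to\Q$, which we describe in \S\ref{Sinertia}. The main theorem of \cite{Obus} is that
$w_2=0$. We prove that $w_p=0$ for every $p$ (Theorem \ref{Tmain}), and hence obtain (\ref{Eproduct}).

Here is the idea for $p=2$. The space $\CM$ is spanned by Bernoulli functions $a_r$, indexed by $r\in\Q/\Z$. The difficulty
is to show that $\delta(r)=w_2(a_r)-w_2(a_{\gamma r})$ vanishes when $\gamma$ is in the inertia group at $2$. A binomial
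expansion gives $\delta(r+\frac13)=\delta(r)$. But $a_{3r}=a_r+a_{r+1/3}+a_{r+2/3}$, so
$$\delta(3r)=3\delta(r).$$
As $r$ has finite order, this is possible only if $\delta(r)=0$.

The periodicity of $\delta$ is not new. Colmez deduced it from Coleman's work (\cite[Lemme III.2.6]{Colmez}), and it is one
of the inputs to \cite{Obus}. What appears to have gone unnoticed is that it already implies $\delta=0$. We prove the
periodicity directly, so our argument does not depend on that lemma or on the calculations behind it. For this we read off
the Galois action from the expansion coefficients of differentials, a method due to Katz \cite{Katz} and Coleman
\cite[Theorem 4.1]{Coleman} and also used in \cite{Obus}. Distribution relations have been applied to a related problem by
Kashio \cite{Kashio}, who combines them with $p$-adic continuity to recover much of Coleman's formula for odd $p$.

In \S\ref{Sinertia} we state the general facts that we take from \cite{Colmez}; they are also the starting point of
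\cite{Obus}. The binomial expansion is in \S\ref{Sbinomial}, the vanishing of $\delta$ is in \S\ref{Sdistribution}, and the
theorem is deduced in \S\ref{Send}. The proof of a general compatibility between inertia and power series expansions is
postponed to \S\ref{Sdisc}.

\subsection{Conventions}\label{Sconventions}
We fix a prime $p$ and an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$, normalize the valuation by $v_p(p)=1$,
and write $I$ for the inertia group of $\Q_p$. For $r\in\Q/\Z$, let $\fp r$ be its representative in $[0,1)$, and let
$v_p(r)=\min(v_p(\fp r),0)$. Galois groups act on $\Q/\Z$ through the cyclotomic character. In the decomposition
$\Q/\Z=\Z_{(p)}/\Z\oplus\Q_p/\Z_p$, the group $I$ acts trivially on the first summand, and through a surjection
$I\to\Z_p^\times$ on the second.

\section{Inertia and de Rham cohomology}\label{Sinertia}

This section recalls how $w_p$ is expressed in terms of Fermat curves. We follow \cite[III]{Colmez}, in the form summarized
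in \cite[\S2]{Obus}.

The functions
$$a_r(g)=\fp{gr}-\tfrac12\qquad(r\in\Q/\Z)$$
span $\CM$. The function $a_0$ is constant, and $a_{-r}=-a_r$ for $r\ne0$. By a \emph{triple} we mean an element
$q=(\rho,\sigma,\tau)$ of $(\Q/\Z)^3$ whose entries are nonzero and have sum zero. We put
$$b_q=a_\rho+a_\sigma+a_\tau,\qquad \epsilon_q=\fp\rho+\fp\sigma+\fp\tau-1\in\{0,1\}.$$

Choose $m\geq1$ with $mq=0$. Let $F_m$ be the projective Fermat curve with affine equation $x^m+y^m=1$, and let $J_m$ be its
Jacobian. Let $\omega_{m,q}\in\HDR(F_m)=\HDR(J_m)$ be the class of the differential of the second kind
\begin{equation}\label{Eforms}
m\fp{\rho+\sigma}^{\epsilon_q}x^{m\fp\rho}y^{m\fp\sigma}\,\frac yx\,d\Big(\frac xy\Big)
=-m\fp{\rho+\sigma}^{\epsilon_q}\theta_q,
\qquad\text{where}\quad \theta_q=x^{m\fp\rho-m}y^{m\fp\sigma-1}dy.
\end{equation}
The group $\mu_m^2$ acts on this class by a character, whose Galois orbit cuts out a factor $J_q$ of $J_m$ with complex
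multiplication. The class $\omega_{m,q}$ is the pullback of an eigenclass $\omega_q\in\HDR(J_q)$, and $(J_q,\omega_q)$ is
independent of $m$ (\cite[p.~674]{Colmez}).

Let $K/\Q_p$ be a finite Galois extension containing $\mu_m$ over which $J_m$ has good reduction; we enlarge it when
convenient. Let $R$ be its valuation ring, $\kappa$ its residue field, $W\subseteq R$ the ring of Witt vectors of $\kappa$,
and $\mathcal J_m$, $\mathcal J_q$ the abelian schemes over $R$ extending $J_m$, $J_q$. The \emph{valuation} of an
eigenclass $\omega\in\HDR(J_q/K)$ is $v_p(\omega)=v_p(z)$, where $z\in K^\times$ is such that $z^{-1}\omega$ generates the
$R$-module $K\omega\cap\HDR(\mathcal J_q/R)$. An element $\gamma\in I$ acts on de Rham cohomology by the semilinear operator
$\gamma^*=1\otimes\gamma$, via the functorial isomorphism of Berthelot and Ogus \cite[\S2]{BO}
\begin{equation}\label{EBO}
\Hcr(\mathcal J_{m,\kappa}/W)\otimes_WK\cong\HDR(J_m/K),
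\end{equation}
and likewise for $J_q$. This action commutes with $\mu_m^2$, whose eigenspaces are lines. So there is
$\beta_\gamma(q)\in K^\times$ with
\begin{equation}\label{Ebeta}
\gamma^*\omega_{m,q}=\beta_\gamma(q)\,\omega_{m,\gamma q},\qquad
\gamma^*\omega_{q}=\beta_\gamma(q)\,\omega_{\gamma q}
\end{equation}
(\cite[pp.~676--677]{Colmez}).

Finally, let $V_p(r)=0$ for $r\in\Z_{(p)}/\Z$. If $v_p(r)=-n<0$, let
$$V_p(r)=-n\big(\fp r-\tfrac12\big)-\frac{\fp{r'}-\frac12}{(p-1)p^{n-1}},$$
where $r'\in\Z_{(p)}/\Z$ is defined by $pr'=p^nr$. Write $V_p(q)=V_p(\rho)+V_p(\sigma)+V_p(\tau)$. Replacing $r$ by
$\gamma r$, for $\gamma\in I$, changes neither $n$ nor $r'$. Thus, for all $r\in\Q/\Z$,
\begin{equation}\label{EV}
V_p(r)-V_p(\gamma r)=v_p(r)\big(\fp r-\fp{\gamma r}\big).
\end{equation}

We use the following two results, which hold for every prime $p$.

\begin{proposition}[{\cite[Corollaire III.2.2 and Th\'eor\`eme II.1.1]{Colmez}}]\label{PColmez}
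Let $q$ be a triple.
\begin{enumerate}[(i)]
\item The linear form $w_p$ of (\ref{Eerror}) satisfies $w_p(b_q)=v_p(\omega_q)-V_p(q)$.
\item For $\gamma\in I$, one has $v_p(\gamma^*\omega_q)=v_p(\omega_q)$.
\end{enumerate}
\end{proposition}

On constant functions $w_p$ is zero, since $ht(1)=\log2\pi=Z(1,0)$. Hence $r\mapsto w_p(a_r)$ is an odd function on
$\Q/\Z$. Combining Proposition \ref{PColmez} with (\ref{Ebeta}) and (\ref{EV}) gives
\begin{equation}\label{Evariation}
w_p(b_q)-w_p(b_{\gamma q})=v_p(\beta_\gamma(q))-\sum_{r=\rho,\sigma,\tau}v_p(r)\big(\fp r-\fp{\gamma r}\big).
\end{equation}

To get at $\beta_\gamma(q)$, we use a variant of \cite[Theorem 4.1]{Coleman} that makes no reference to a model of the
curve. It is proved in \S\ref{Sdisc}.

\begin{lemma}\label{Ldisc}
Let $P=(x(t),y(t))\in R[[t]]^\times\times R[[t]]$ be a solution of $x^m+y^m=1$. Let $\gamma\in I$, and let
$\beta\in K^\times$ satisfy $\gamma^*[\theta_q]=\beta[\theta_{\gamma q}]$ in $\HDR(F_m/K)$. If
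$\sum_{\ell\ge1}c_\ell t^\ell$ and $\sum_{\ell\ge1}c'_\ell t^\ell$ are the formal primitives of $P^*\theta_q$ and
$P^*\theta_{\gamma q}$, then $v_p(\gamma(c_\ell)-\beta c'_\ell)$ is bounded below, independently of $\ell$.
\end{lemma}

\section{Fermat curves}\label{Sfermat}

Throughout this section, $N=p+1$. Since $N$ is prime to $p$, the group $I$ fixes $\frac1N\in\Q/\Z$. We will need to know
$v_p(\beta_\gamma(q))$ only for triples whose middle entry is $\frac1N$.

\subsection{A binomial expansion}\label{Sbinomial}

\begin{proposition}[{cf.\ \cite[Lemme III.2.5]{Colmez}}]\label{Pbinomial}
Let $q=(\rho,\frac1N,\tau)$ be a triple with $v_p(\rho)<0$. Then $w_p(b_q)=w_p(b_{\gamma q})$ for all $\gamma\in I$.
\end{proposition}

\begin{proof}
Write $v_p(\rho)=v_p(\tau)=-n$. Let $m$ be the least common multiple of $N$ and the order of $\rho$, so that $v_p(m)=n$, and
put $h=m/N$. Enlarging $K$, choose $\lambda\in R$ with $v_p(\lambda^m)=n+\frac1{p-1}$.

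Let $S(k)$ be the sum of the base $p$ digits of $k$, so that $v_p(k!)=(k-S(k))/(p-1)$. If $s\in\Q$ has valuation $-n$, then
so does $s-i$ for every integer $i$. Therefore
\begin{equation}\label{Ebinomial}
v_p\left(\binom sk\lambda^{mk}\right)=-nk-\frac{k-S(k)}{p-1}+k\Big(n+\frac1{p-1}\Big)=\frac{S(k)}{p-1}.
\end{equation}
Taking $s=1/m$ shows that
$$P=\big((1-\lambda^mt^m)^{1/m},\ \lambda t\big)$$
satisfies the hypothesis of Lemma \ref{Ldisc}. We have
$P^*\theta_q=(1-\lambda^mt^m)^{\fp\rho-1}(\lambda t)^h\,dt/t$, with primitive
$$\sum_{\ell\geq1}c_\ell t^\ell=\sum_{k\ge0}(-1)^k\binom{\fp\rho-1}{k}\lambda^{mk}\,\frac{\lambda^h\,t^{h(1+Nk)}}{h(1+Nk)}.$$
The primitive $\sum c'_\ell t^\ell$ of $P^*\theta_{\gamma q}$ is obtained by replacing $\rho$ with $\gamma\rho$.

For $j\ge1$, take $k=(p-1)(1+p^2+\dots+p^{2j-2})$. Then $S(k)=j(p-1)$ and $1+Nk=p^{2j}$. Both $\fp\rho-1$ and
$\fp{\gamma\rho}-1$ have valuation $-n$, so for $\ell=hp^{2j}$, equation (\ref{Ebinomial}) gives
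$$v_p(c_\ell)=v_p(c'_\ell)=v_p(\lambda^h/h)+j-2j.$$
This tends to $-\infty$ as $j\to\infty$. If the constant $\beta$ of Lemma \ref{Ldisc} had nonzero valuation, then
$\gamma(c_\ell)$ and $\beta c'_\ell$ would have different valuations for these $\ell$. We would get
$v_p(\gamma(c_\ell)-\beta c'_\ell)\le v_p(c_\ell)$, contradicting the lemma. Hence $v_p(\beta)=0$.

By (\ref{Eforms}), we have
$\beta_\gamma(q)=\beta\,\fp{-\tau}^{\epsilon_q}/\fp{-\gamma\tau}^{\epsilon_{\gamma q}}$. Since $\gamma$ fixes $\frac1N$, it
follows that
$$v_p(\beta_\gamma(q))=-n(\epsilon_q-\epsilon_{\gamma q})
=-n\big(\fp\rho-\fp{\gamma\rho}\big)-n\big(\fp\tau-\fp{\gamma\tau}\big).$$
So the right hand side of (\ref{Evariation}) is zero.
\end{proof}

\subsection{The distribution relation}\label{Sdistribution}

For every integer $d\ge1$ and every $r\in\Q/\Z$, we have the classical relation
\begin{equation}\label{Edistribution}
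a_{dr}=\sum_{j=0}^{d-1}a_{r+j/d}.
\end{equation}
Indeed, the Galois group permutes the elements $j/d$, so it is enough to check that
$\fp{dz}-\frac12=\sum_j(\fp{z+j/d}-\frac12)$. Both sides have period $1/d$ in $z$, and both equal $dz-\frac12$ when
$0\le z<1/d$.

\begin{corollary}\label{Cinvariance}
We have $w_p(a_r)=w_p(a_{\gamma r})$ for all $r\in\Q/\Z$ and $\gamma\in I$.
\end{corollary}

\begin{proof}
Fix $\gamma$, and let $\delta(r)=w_p(a_r)-w_p(a_{\gamma r})$. This function is odd, and it vanishes on $\Z_{(p)}/\Z$, where
$\gamma$ acts trivially. If $v_p(r)<0$, then Proposition \ref{Pbinomial} says that
$\delta(r)+\delta(\frac1N)+\delta(-r-\frac1N)=0$, that is,
\begin{equation}\label{Eperiodic}
\delta(r+\tfrac1N)=\delta(r).
\end{equation}
The same holds for $r\in\Z_{(p)}/\Z$, as both sides are then zero. Applying (\ref{Edistribution}) with $d=N$ to $r$ and to
$\gamma r$, we find
$$\delta(Nr)=\sum_{j=0}^{N-1}\delta(r+\tfrac jN)=N\delta(r)$$
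for all $r$. Thus $N^i\delta(r)=\delta(N^ir)$ for all $i\geq0$. The right hand side takes only finitely many values, because
$r$ has finite order. So $\delta(r)=0$.
\end{proof}

\begin{remark}
Equation (\ref{Eperiodic}) is a case of \cite[Lemme III.2.6]{Colmez}. If one grants that lemma, as is done in \cite{Obus},
then Lemma \ref{Ldisc} and Proposition \ref{Pbinomial} can be skipped. The lines following (\ref{Eperiodic}) then replace
all of the stable reduction and power series arguments of \cite{Obus}.
\end{remark}

\subsection{Completing the proof}\label{Send}

The passage from Corollary \ref{Cinvariance} to the vanishing of $w_p$ is due to Colmez
(\cite[Corollaire III.2.7]{Colmez}). We include an argument, beginning with the case of good reduction.

\begin{lemma}\label{Lgood}
If $r\in\Z_{(p)}/\Z$, then $w_p(a_r)=0$.
\end{lemma}

\begin{proof}
We first show that $w_p(b_q)=0$ for each triple $q$ with entries in $\Z_{(p)}/\Z$. Since $b_{-q}=-b_q$ and
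$\epsilon_{-q}=1-\epsilon_q$, we may suppose that $\epsilon_q=0$. Take $m$ prime to $p$. Then the Fermat equation defines a
smooth plane curve over $R$, and the forms $x^iy^j\,dy/x^{m-1}$ with $i,j\ge0$ and $i+j\le m-3$ are an $R$-basis of its
regular differentials. These make up a direct summand of $\HDR(\mathcal J_m/R)$, and $\theta_q$ is one of the basis
elements. So $\omega_{m,q}=-m[\theta_q]$ is a primitive vector of $\HDR(\mathcal J_m/R)$. The idempotent of $\Q[\mu_m^2]$
that cuts out $J_q$ has denominator prime to $p$, so $\HDR(\mathcal J_q/R)$ is also a direct summand of this lattice. Hence
$v_p(\omega_q)=0$. As $V_p(q)=0$, Proposition \ref{PColmez}(i) gives $w_p(b_q)=0$.

It follows that the odd function $r\mapsto w_p(a_r)$ is additive on $\Z_{(p)}/\Z$. A homomorphism from a torsion group to
$\Q$ is zero.
\end{proof}

\begin{theorem}\label{Tmain}
For every prime $p$, and in particular for $p=2$, the linear form $w_p$ vanishes on $\CM$. Consequently the product formula
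(\ref{Eproduct}) holds.
\end{theorem}

\begin{proof}
We show that $w_p(a_r)=0$ by induction on $n=-v_p(r)$. The case $n=0$ is Lemma \ref{Lgood}. If $n\ge1$, then the induction
hypothesis and (\ref{Edistribution}) give
$$0=w_p(a_{pr})=\sum_{j=0}^{p-1}w_p(a_{r+j/p}).$$
A term with $v_p(r+j/p)>-n$ is zero by induction. For every other $j$, including $j=0$, the elements $r+j/p$ and $r$ have
the same component in $\Z_{(p)}/\Z$, and their components in $\Q_p/\Z_p$ both have order $p^n$. They therefore lie in one
$I$-orbit, and the term equals $w_p(a_r)$ by Corollary \ref{Cinvariance}. So a positive multiple of $w_p(a_r)$ is zero.

Since the $a_r$ span $\CM$, we have $w_p=0$, and (\ref{Eproduct}) follows from (\ref{Eerror}).
\end{proof}

\begin{remark}
By Theorem \ref{Tmain} and (\ref{Evariation}), the formula
$v_p(\beta_\gamma(q))=\sum_{r=\rho,\sigma,\tau}v_p(r)(\fp r-\fp{\gamma r})$ holds for all triples and all primes. The
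valuations computed from stable models in \cite[\S3.2]{Obus} are thus recovered as a consequence.
\end{remark}

\section{Restriction to a disc}\label{Sdisc}

It remains to prove Lemma \ref{Ldisc}. The point is that the isomorphism (\ref{EBO}) is built from Frobenius, which commutes
with every morphism in characteristic $p$.

\begin{proof}[Proof of Lemma \ref{Ldisc}]
For $B=W$ or $B=R$, put $H(B)=B[[t]]\,dt/d(B[[t]])$. A form in $R[[t]][1/p]\,dt$ has class zero in $H(R)[1/p]$ exactly when
its formal primitive has bounded coefficients. So it suffices to show that the $K$-linear map
$$P^*:\HDR(J_m/K)=\HDR(F_m/K)\longrightarrow H(R)[1/p]$$
carries $\gamma^*$ to the action of $\gamma$ on coefficients. Both actions are semilinear, and $\gamma$ fixes $W$. Thus we
need only prove that, under (\ref{EBO}), the map $P^*$ sends $\Hcr(\mathcal J_{m,\kappa}/W)$ into the image of $H(W)[1/p]$.

Composing $P$ with an Abel--Jacobi map gives a morphism $\Spec R[[t]][1/p]\to J_m$. A rational map over $R$ from a regular
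scheme to an abelian scheme is defined everywhere (\cite[\S8.4, Corollary 6]{BLR}), so this morphism extends to
$\Spec R[[t]]\to\mathcal J_m$. We denote its reduction modulo $p$ again by $P:D\to X$, where $D=\Spec\,(R/p)[[t]]$ and
$X=\mathcal J_m\otimes R/p$. The ideal $(p)$ has divided powers, and the crystalline cohomology of a scheme that is smooth,
or has a finite $p$-basis (here $t$), is the de Rham cohomology of a $p$-adic lift (see \cite[\S1]{Kato}). So
$$\Hcr(X/R)=\HDR(\mathcal J_m/R),\qquad \Hcr(D/R)=H(R),\qquad \Hcr(D_\kappa/W)=H(W),$$
and a morphism that lifts acts by pullback of forms.

Next we recall the construction of (\ref{EBO}) from \cite[\S2]{BO}. Let $Q$ be a power of $\#\kappa$ so large that the $Q$th
power of the maximal ideal of $R$ lies in $pR$. For any $R/p$-scheme $Y$, the $Q$th power Frobenius of $Y$ factors through
the closed subscheme $Y_\kappa$. This gives a $\kappa$-morphism $\Phi_Y:Y\to Y_\kappa$, functorial in $Y$, and hence a
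$W$-linear map
$$\Phi_Y^*:\Hcr(Y_\kappa/W)\to\Hcr(Y/R).$$
The isomorphism (\ref{EBO}) is the $K$-linear extension of $\Phi_X^*\circ\varphi^{-1}$, where $\varphi$ is the automorphism
of $\Hcr(X_\kappa/W)[1/p]$ induced by the $Q$th power Frobenius of $X_\kappa$.

By functoriality, $P^*\circ\Phi_X^*=\Phi_D^*\circ P_\kappa^*$. Now $\Phi_D$ lifts to the continuous $W$-algebra map
$W[[t]]\to R[[t]]$ with $t\mapsto t^Q$. So every class in the image of $\Phi_D^*$ is represented by a form with coefficients
in $W$, as required.
\end{proof}

\end{document}
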